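\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bits}{\{-1,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{Inf}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A short proof of the composition theorem\\
for the Fourier Entropy-Influence conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fourier Entropy-Influence (FEI) conjecture asserts that the spectral
entropy of a Boolean function is at most a constant times its total
influence. O'Donnell and Tan introduced a stronger inequality for product
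distributions, FEI$^+$, and showed that it survives disjoint composition
with no loss in the constant. \medskip

We prove their theorem by a single computation. When a function $g$ is
substituted for one variable of $F$, the slack in FEI$^+$ changes by a
nonnegative multiple of the slack of $g$. This can be read off term by term
once the functions are expanded in the unnormalized monomials
$\prod_{i\in S}(x_i-\mu_i)$. In the same basis we also give a short proof
that every $k$-bit Boolean function satisfies FEI$^+$ with factor
$2\log_2k+7$ for all biases, where O'Donnell and Tan obtained $2^{O(k)}$.
The same factor follows for read-once formulas with gates of arity at
most~$k$.
\end{abstract}

\section{Introduction}

The squared Fourier coefficients of a function $f:\bits^n\to\bits$ form a
probability distribution on subsets of $[n]$. The entropy of this
distribution is the \emph{spectral entropy} $\bH[f]$, and the expected size
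of a set drawn from it is the \emph{total influence} $\Inf[f]$. In 1996
Friedgut and Kalai \cite{FK96} proposed that the second quantity controls
the first. (Throughout, $\log$ means $\log_2$.) \medskip

\noindent{\bf Fourier Entropy-Influence (FEI) Conjecture.}
{\it For some absolute constant $C$, all $f:\bits^n\to\bits$ satisfy}
\[
 \sum_{S\subseteq[n]}\widehat f(S)^2\log\frac1{\widehat f(S)^2}
 \ \le\ C\sum_{S\subseteq[n]}|S|\,\widehat f(S)^2 .
\]

The conjecture would imply the Kahn-Kalai-Linial theorem and a form of
Mansour's conjecture on DNF formulas; see \cite{OT13} for these connections.
One of the main tools for verifying it on a class of functions is the
composition theorem of O'Donnell and Tan \cite{OT13}, which is the subject
of this paper.

\subsection{Our results}

In a disjoint composition $F(g_1(x^1),\ldots,g_k(x^k))$ the inputs seen by
$F$ are independent but usually biased. The inequality that composes is
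therefore one about product distributions. Let $\bits^n_\mu$ be the cube
with independent coordinates of means $\mu_1,\ldots,\mu_n$, and let
$\wt f(S)$ be the $\mu$-biased Fourier coefficients of $f$. Put
\[
 \bH^\mu[f^{\ge1}]=\sum_{S\ne\emptyset}\wt f(S)^2
   \log\frac{\prod_{i\in S}(1-\mu_i^2)}{\wt f(S)^2},\qquad
 \Inf^\mu[f]=\sum_S|S|\,\wt f(S)^2,\qquad
 \Var_\mu[f]=\sum_{S\ne\emptyset}\wt f(S)^2 .
\]

\begin{definition}[\cite{OT13}]
A function $f:\bits^n_\mu\to\R$ \emph{satisfies $\mu$-biased FEI$^+$ with
factor $C$} if
\[ \bH^\mu[f^{\ge1}]\le C\cdot(\Inf^\mu[f]-\Var_\mu[f]). \]
\end{definition}

Our main contribution, in Section~\ref{sec:compose}, is a simpler proof of
the following theorem.

\begin{theorem}[O'Donnell--Tan]\label{thm:compose}
Let $g_1,\ldots,g_k$ be $\bits$-valued functions on disjoint blocks of
variables $x^1,\ldots,x^k$, whose union carries a product distribution
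$\mu$. Let $F:\bits^k\to\R$ and $\eta_i=\E_\mu[g_i]$. If every $g_i$
satisfies $\mu$-biased FEI$^+$ with factor $C_1$, and $F$ satisfies
$\eta$-biased FEI$^+$ with factor $C_2$, then
$f=F(g_1(x^1),\ldots,g_k(x^k))$ satisfies $\mu$-biased FEI$^+$ with factor
$\max\{C_1,C_2\}$.
\end{theorem}

The proof rests on three choices. We do not normalize the Fourier basis,
which removes the biases from inside the logarithm. We follow only the
difference of the two sides of FEI$^+$, rather than entropy, influence and
variance separately. Finally, we substitute for one variable at a time.
Since $F$ is affine in that variable, no product of inner functions has to
be expanded. What remains is one application of $\log ab=\log a+\log b$.
\medskip

To apply Theorem~\ref{thm:compose} one needs a bound for single gates that
does not depend on the biases. The unnormalized basis helps here too. In
Section~\ref{sec:gates} we replace the factor $2^{O(k)}$ of \cite{OT13} by a
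logarithmic one.

\begin{theorem}\label{thm:gates}
For all $k\ge1$ and all $\mu$, every $F:\bits^k_\mu\to\bits$ satisfies
$\mu$-biased FEI$^+$ with factor $2\log k+7$.
\end{theorem}

The application to formulas improves accordingly.

\begin{theorem}\label{thm:read-once}
Let $k\ge1$, and let $f$ be computed by a read-once formula whose gates are
arbitrary Boolean functions of arity at most $k$. Then for every $\mu$, the
function $f$ satisfies $\mu$-biased FEI$^+$ with factor $2\log k+7$. Under
the uniform distribution, $\bH[f]\le(2\log k+7)\cdot\Inf[f]$.
\end{theorem}

\noindent{\bf Previous work.}
We know of two earlier proofs of Theorem~\ref{thm:compose}. The original
one \cite{OT13} first establishes, by induction, formulas for the entropy
and influence of a product of real-valued functions. It then standardizes
the $g_i$, partitions the spectrum of $f$ according to the blocks that a set
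meets, derives separate identities for entropy, influence and variance, and
combines them. Hod \cite{Hod17} restates these identities in terms of the
spectral distribution conditioned on being nonempty.

The second proof is by Wan, Wright and Wu \cite{WWW14}. They show that a
nonempty spectral sample of $f$ can be drawn in two stages, first the blocks
and then a nonempty set inside each block. They recast FEI$^+$ as a bound on
code length, with correction terms for the biases and the variance, and
compose the codes. To recover the exact constant they then encode many
independent samples at once.

Both proofs, like ours, ultimately use the fact that coefficients multiply
under disjoint substitution, and the identity we reach is equivalent to the
formulas of \cite{OT13} (Remark~\ref{rem:exact}). What is new is the route.
It needs no product formulas, no joint law of the $k$ blocks, no
information theory and no correction terms. It also never divides by a
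variance, so constant inner functions are not a special case. The
observation that the biases cancel inside the logarithm is due to O'Donnell
and Tan, who use it in their gate bound but not in their composition proof.

As for Theorems~\ref{thm:gates} and~\ref{thm:read-once}, a factor
$O(\log k)$ for $k$-bit functions was already known under the uniform
distribution (see \cite{WWW14}). We are not aware of an earlier bound of
this order for arbitrary gates and arbitrary biases.
Lemma~\ref{lem:granular} is the biased form of an argument of Tal
\cite{Tal17}, and Gopalan, Servedio, Tal and Wigderson \cite{GSTW16} used
related estimates to bound spectral entropy in terms of influence and
sensitivity. Chakraborty, Kulkarni, Lokam and Saurabh \cite{CKLS16} also
proved FEI for read-once de Morgan formulas. Recently Shmalo \cite{Shm26}
proved FEI$^+$ for symmetric threshold gates with a factor independent of
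both arity and biases, and combined this with Theorem~\ref{thm:compose}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation.}
Each variable $x_i$ has a bias $\mu_i\in[-1,1]$. For a set $S$ of variables
let
\[ \chi_S=\prod_{i\in S}(x_i-\mu_i),\qquad v_S=\prod_{i\in S}(1-\mu_i^2). \]
The functions $1$ and $x_i-\mu_i$ form a basis for the functions of one bit.
Hence every $f:\bits^n\to\R$ has a unique \emph{centered expansion}
\[ f=\sum_S f_S\,\chi_S,\qquad f_S\in\R . \]
By independence, $\E[\chi_S\chi_T]$ equals $v_S$ if $S=T$ and $0$ otherwise.
So $\E[f]=f_\emptyset$ and $\E[f^2]=\sum_Sv_Sf_S^2$. The usual biased
Fourier coefficients are $\wt f(S)=\sqrt{v_S}\,f_S$.\footnote{If some
$\mu_i=\pm1$ we take this as the definition. Sets containing $i$ then have
weight zero, and the other coefficients are those of $f$ with $x_i$ fixed
to $\mu_i$.}

In particular, the logarithm in $\bH^\mu[f^{\ge1}]$ is just $-\log f_S^2$.
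Given $C$, we define the \emph{slack} of $f$ to be
\begin{equation}\label{eq:slack}
 \Delta[f]\ =\ C\cdot(\Inf^\mu[f]-\Var_\mu[f])-\bH^\mu[f^{\ge1}]
 \ =\ \sum_{S\ne\emptyset}v_Sf_S^2\,\bigl(C(|S|-1)+\log f_S^2\bigr),
\end{equation}
where terms with $f_S=0$ are omitted. Thus $f$ satisfies FEI$^+$ with factor
$C$ exactly when $\Delta[f]\ge0$. The slack is nondecreasing in $C$.
\medskip

The next fact is from \cite{OT13}. We need it only for the last sentence of
Theorem~\ref{thm:read-once}.

\begin{proposition}[FEI$^+$ implies FEI]\label{prop:fei}
If $f:\bits^n\to\bits$ satisfies FEI$^+$ with factor $C$ under the uniform
distribution, then $\bH[f]\le\max\{C,1/\ln2\}\cdot\Inf[f]$.
\end{proposition}

\begin{proof}
Let $V=\Var[f]$, so that $0\le V\le\Inf[f]$. The empty set contributes
$(1-V)\log\frac1{1-V}\le V/\ln2$ to $\bH[f]$. The other sets contribute at
most $C\cdot(\Inf[f]-V)$.
\end{proof}

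\section{Composition theorem for FEI$^+$}\label{sec:compose}

We compute how the slack changes when one bit is replaced by a Boolean
function of fresh variables that has the same mean.

\begin{lemma}[Substitution lemma]\label{lem:subst}
Let $g(x)$ be $\bits$-valued with mean $\eta$. Let $F(y,z)$ be a real
function of one bit $y$ of bias $\eta$ and further bits $z$, disjoint from
$x$. The biases of $x$ and $z$ are arbitrary. Then $f(x,z)=F(g(x),z)$
satisfies
\[
 \Delta[f]=\Delta[F]+\kappa\,\Delta[g],\qquad\text{where}\quad
 \kappa=\sum_R v_R\,F_{R\cup\{y\}}^2\ \ge\ 0
\]
and $R$ ranges over the sets of $z$-variables.
\end{lemma}

\begin{proof}
In the centered expansion of $F$, replace $y-\eta$ by
$g-\eta=\sum_{T\ne\emptyset}g_T\chi_T$. Terms without $y$ are unchanged, and
each nonzero term $a\,\chi_{R\cup\{y\}}$ becomes
$\sum_{T\ne\emptyset}a\,g_T\,\chi_{R\cup T}$. No monomial arises twice,
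since $R\cup T$ determines $R$ and $T$ and contains an $x$-variable. So the
result is the centered expansion of $f$. By \eqref{eq:slack}, the terms
that come from $a\,\chi_{R\cup\{y\}}$ contribute to $\Delta[f]$ the amount
\begin{multline*}
 \sum_{T\ne\emptyset}v_Ra^2\cdot v_Tg_T^2\,
 \Bigl[\bigl(C|R|+\log a^2\bigr)+\bigl(C(|T|-1)+\log g_T^2\bigr)\Bigr]\\
 =\ \Var[g]\cdot v_Ra^2\bigl(C|R|+\log a^2\bigr)\ +\ v_Ra^2\,\Delta[g].
\end{multline*}
As $g$ is $\bits$-valued, $\Var[g]=1-\eta^2$. The first summand is therefore
exactly what $a\,\chi_{R\cup\{y\}}$ contributed to $\Delta[F]$. Summing over
$R$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compose}]
Take $C=\max\{C_1,C_2\}$, so that $\Delta[F]\ge0$ and every
$\Delta[g_i]\ge0$. Start from $F(y_1,\ldots,y_k)$, where $y_i$ has bias
$\eta_i$, and replace $y_i$ by $g_i(x^i)$ for $i=1,\ldots,k$ in turn. By
Lemma~\ref{lem:subst} no step decreases the slack. Hence
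$\Delta[f]\ge\Delta[F]\ge0$.
\end{proof}

\begin{remark}\label{rem:exact}
The proof also gives an exact formula. Let $D_iF$ be the discrete
derivative, that is, half the difference between the values of $F$ at
$y_i=1$ and at $y_i=-1$. The coefficient $\kappa$ in step $i$ is
$\E_\eta[(D_iF)^2]$, because the earlier steps do not change the joint law
of the other inputs of $F$. Therefore
\[ \Delta[f]=\Delta[F]+\sum_{i=1}^k\E_\eta[(D_iF)^2]\cdot\Delta[g_i]. \]
Both sides are affine in $C$. Their constant terms give the entropy formula
of \cite{OT13}. Their slopes, together with $\Var_\mu[f]=\Var_\eta[F]$, give
the influence formula.
\end{remark}

\section{A logarithmic bound for all product distributions}\label{sec:gates}

This section proves Theorems~\ref{thm:gates} and~\ref{thm:read-once}; none
of it is needed for Theorem~\ref{thm:compose}. Fix $F:\bits^k_\mu\to\bits$
and write $w_S=v_SF_S^2=\wt F(S)^2$. We use the fact that $F$ is Boolean
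only through the following lemma.

\begin{lemma}\label{lem:granular}
For every $S\ne\emptyset$ we have
$v_S|F_S|\le2^{|S|-1}\sum_{T\supseteq S}w_T$.
\end{lemma}

\begin{proof}
Applying $D_i$ for all $i\in S$ gives the function
$D_SF=\sum_{T\supseteq S}F_T\,\chi_{T\setminus S}$. Each of its values is
$2^{-|S|}$ times a sum of $2^{|S|}$ signs, hence an integer multiple of
$2^{1-|S|}$. So $|D_SF|\le2^{|S|-1}(D_SF)^2$ pointwise, and
\[
 |F_S|=\bigl|\E[D_SF]\bigr|\le2^{|S|-1}\,\E[(D_SF)^2]
 =2^{|S|-1}\sum_{T\supseteq S}v_{T\setminus S}F_T^2 .
\]
Multiply by $v_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gates}]
Let $W=\Inf^\mu[F]-\Var_\mu[F]=\sum_{S\ne\emptyset}(|S|-1)w_S$. Suppose
$|S|=s\ge1$ and $F_S\ne0$. Apply $\ln u\le u-1$ with
$u=(2k)^{1-s}/|F_S|$, multiply by $w_S$, and use Lemma~\ref{lem:granular}:
\[
 w_S\ln\frac1{|F_S|}-(s-1)\,w_S\ln(2k)
 \ \le\ (2k)^{1-s}v_S|F_S|-w_S
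 \ \le\ k^{1-s}\sum_{T\supseteq S}w_T-w_S .
\]
The inequality between the outer expressions also holds if $F_S=0$, when
the left one is zero and the right one is nonnegative. Summing over all
$S\ne\emptyset$ gives
\[
 \frac{\ln2}2\,\bH^\mu[F^{\ge1}]-W\ln(2k)
 \ \le\ \sum_{T\ne\emptyset}w_T
 \Biggl(\,\sum_{s=1}^{|T|}\binom{|T|}{s}k^{1-s}-1\Biggr).
\]
Put $t=|T|\le k$. The term $s=1$ of the inner sum equals $t$. For $s\ge2$ we
have $\binom ts\le(t-1)\,k^{s-1}/s!$. So the expression in parentheses is at
most $(t-1)\sum_{s\ge1}1/s!=(t-1)(e-1)$, and the right side is at most
$(e-1)W$. Thus
\[
 \bH^\mu[F^{\ge1}]\le\Bigl(2\log k+2+\frac{2(e-1)}{\ln2}\Bigr)W
 \le(2\log k+7)\,W.\qedhere
\]
\end{proof}

\subsection{FEI$^+$ for read-once formulas}

A formula is \emph{read-once} if no variable labels more than one leaf. The
subformulas entering any gate are then on disjoint sets of variables.

\begin{proof}[Proof of Theorem~\ref{thm:read-once}]
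Let $C=2\log k+7$ and induct on the formula. A variable or a constant has
slack $0$ by \eqref{eq:slack}. Otherwise $f=F(g_1,\ldots,g_j)$ with
$1\le j\le k$. The $g_i$ satisfy FEI$^+$ with factor $C$ by induction, and
$F$ does so at the biases $\E_\mu[g_i]$ by Theorem~\ref{thm:gates}.
Theorem~\ref{thm:compose} completes the induction. The bound on $\bH[f]$
follows from Proposition~\ref{prop:fei}.
\end{proof}

\end{document}
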